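# Short proofs of two convergence theorems for Physarum dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Becker, Bonifaci, Karrenbauer, Kolev and Mehlhorn proved that the Physarum dynamics solves undirected linear programs with non-negative costs. We give a one-page proof that computes a single derivative, that of the relative entropy to an optimal solution. The proof also shows that every trajectory converges to one optimal point, which settles their conjecture about coordinates of zero cost. We then give a short proof of their second main theorem, on the discrete directed dynamics, with the same step sizes and a sharper bound on the number of steps.

## 1. Results and earlier work

Let $A\in\mathbb R^{n\times m}$, $b\in\mathbb R^n$ and $c\in\mathbb R^m_{\ge0}$. A *flow* is a solution of $Af=b$, and its *cost* is $c^T|f|$. Absolute values and inequalities of vectors are taken coordinatewise. As in [1], we assume throughout that a flow exists and that

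$$c^T|z|>0\quad\text{for every nonzero } z\in\ker A. \tag{K}$$

For $x>0$, let $q=q(x)$ be the flow of least energy $\sum_i c_iq_i^2/x_i$.

The paper [1] has two main theorems, and we prove both. We use only textbook facts: the Picard–Lindelöf theorem for the first, and Cramer's rule, LP duality and Minkowski's decomposition of polyhedra for the second.

### 1.1 The undirected dynamics

The Physarum dynamics, introduced for graphs in [18], is

$$\dot x=|q(x)|-x. \tag{1}$$

**Theorem 1.** *For every $x(0)>0$, equation (1) has a unique positive solution on $[0,\infty)$. There is a minimum-cost flow $f$ such that $q(t)\to f$ and $x(t)\to|f|$.*

The first main theorem of [1], Theorem 1.2, concerns the program $\min\{c^Tx: Af=b,\ |f|\le x\}$. It asserts that:

1. the solution exists for all time;
2. $c^Tx(t)$ tends to the optimal value;
3. $x(t)$ approaches the set of optimal solutions;
4. $x_i-|q_i|\to0$ whenever $c_i>0$, and $x$ and $|q|$ tend to the optimal solution if it is unique.

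All four follow at once from Theorem 1. In addition, Theorem 1 gives convergence to a point without assuming uniqueness. It also gives $x_i-|q_i|\to0$ when $c_i=0$, as conjectured in a footnote to that theorem.

**Earlier proofs.** Convergence for shortest paths is due to Bonifaci, Mehlhorn and Varma [8]. Bonifaci [4] gave a short proof under extra assumptions. For general $A$ and $c>0$, Straszak and Vishnoi [17] stated global existence and analysed the discretization.

The proof in [1] uses determinant estimates, a family of generalized cuts, a nonsmooth Lyapunov function, a classification of equilibria, Lipschitz estimates in time, and a logarithmic barrier.

For $c>0$, Facca, Cardin and Putti [9] showed that cost plus energy, a functional from [10], decreases along trajectories, and they identified its minimum (see also [6]). Monotonicity alone does not give optimality, because there are non-optimal equilibria.

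The shortest complete argument for general $A$ that I know is that of Karrenbauer, Kolev and Mehlhorn [13]. It covers more general dynamics, but assumes that $c>0$ and that basic solutions have distinct costs. It bounds $q$ through basic solutions, classifies the equilibria, differentiates the energy and applies LaSalle's principle. It then excludes non-optimal limits with a second function, the barrier $W=\sum_i c_ix_i^*\ln x_i$.

**What is simpler here.** Our proof needs neither of those two assumptions. It uses no basic solutions, no analysis of equilibria, no derivative of the energy and no invariance principle. It never evaluates $q$ on the boundary of the orthant.

Up to a constant, our Lyapunov function is $c^Tx-W$. Both terms occur separately in [4, 1]. For the directed dynamics, Bonifaci [5] used a normalized relative entropy, and [11] used a weighted form of $2c^Tx-W$. The coefficient matters: for $A=b=c=1$, the latter function increases while $\frac12<x<1$. The new point is the lemma in Section 2, which holds at every positive state. Recentring an entropy at a cluster point is a standard device; see for example [2].

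### 1.2 The discrete directed dynamics

Now let $A$ be integral of rank $n$, let $b\ne0$ be integral, and let $c>0$. Assume that the program $\min\{c^Tx:Ax=b,\ x\ge0\}$ is feasible, with value $\mathrm{opt}$ and optimal set $X_\star$. The iteration is

$$x^{k+1}=(1-h_k)x^k+h_k\,q(x^k). \tag{2}$$

We use the parameters of [1]:

- $\gamma$ is the gcd of the entries of $A$.
- $D$ is the largest absolute value of a minor of $A/\gamma$ of order $n-1$ or $n$.
- $\bar h=c_{\min}/(4D\|c\|_1)\le\frac14$. This is called $h_0$ in [1].
- $\mathrm{opt}+\Phi$ is the least cost of a non-optimal vertex. If there is none, Theorem 2 holds for any $\Phi>0$.
- $\alpha(x)$ is the minimum of $y^TAx$ over the vertices $(z,y)$ of
$$Q=\{(z,y):z\ge0,\ z\ge A^Ty,\ b^Ty=1\}.$$

A vector $x>0$ is *strongly dominating* if $\alpha(x)>0$. Every feasible $x$ has $\alpha(x)=1$. Put

$$U=\frac{D\|b\|_1}{\gamma},\quad \Psi=\max\{U,\|x^0\|_\infty\},\quad \mu=\min_i x^0_i,\quad \rho=\frac{\Phi}{\mathrm{opt}},\quad \kappa=\frac{\Phi}{2(\mathrm{opt}+\Phi)}.$$

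**Theorem 2.** *Let $x^0$ be strongly dominating, and write $\alpha_k=\alpha(x^k)$. Suppose that the steps $h_k\in(0,1)$ satisfy*

$$h_k\le\min\{2a_k,\ 8\rho a_k^2\},\qquad\text{where } a_k=(1-h_k)\alpha_k\bar h. \tag{3}$$

*Then all iterates are strongly dominating, $\alpha_{k+1}=(1-h_k)\alpha_k+h_k$, and for $k\ge1$*

$$\operatorname{dist}_\infty(x^k,X_\star)\le 4mD^2\|b\|_1\,\frac{\Psi^2}{\mu}\,\exp\Big(-\kappa\sum_{j<k}h_j\Big). \tag{4}$$

Section 4 checks that this contains the second main theorem of [1] (Theorems 1.4 and 4.2), including its constants. That theorem improved on [15] and extended [3, 16]. I know of no other proof of it.

The step count in [1] has the leading factor $4U\|c\|_1/(h\Phi)$. Bound (4) replaces it by the smaller $2(\mathrm{opt}+\Phi)/(h\Phi)$. The example in [1, §4.8] shows that the rate $\kappa$ is best possible up to a factor of 4.

Our proof keeps three known ideas: the bound on potential drops [15], the comparison of logarithmic barriers [3, 16, 1], and the subtraction of the decayed starting point [12]. The main saving is in the rounding. One decomposition replaces the four lemmas in [1, §§4.4–4.5] that round first to a "kernel-free" vector and then to an optimal one.

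## 2. Proof of Theorem 1

For $x>0$, write

$$\langle u,v\rangle_x=\sum_i \frac{c_iu_iv_i}{x_i},\qquad \|u\|_x^2=\langle u,u\rangle_x.$$

Note that $\langle x,u\rangle_x=c^Tu$.

Condition (K) says that $c^T|\cdot|$ is a norm on $\ker A$. Hence there is a constant $C$ such that all flows satisfy

$$\|f\|_\infty\le C(1+c^T|f|). \tag{5}$$

In particular, minimum-cost flows exist. In this section we call them *optimal* and denote their cost by $\mathrm{opt}$.

By (K), the form $\langle\cdot,\cdot\rangle_x$ is positive definite on $\ker A$. So $q$ is the unique flow orthogonal to $\ker A$, and

$$\langle f,q\rangle_x=\|q\|_x^2\quad\text{for every flow } f. \tag{6}$$

Explicitly, $q=f-N(N^TRN)^{-1}N^TRf$, where $R=\operatorname{diag}(c_i/x_i)$ and the columns of $N$ are a basis of $\ker A$. Thus $q$ is smooth on $\{x>0\}$.

Define the *gap*

$$G=\big\|x-|q|\big\|_x^2+2\big(c^T|q|-\mathrm{opt}\big)=c^Tx+\|q\|_x^2-2\,\mathrm{opt}.$$

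Both terms in the first expression are non-negative. For an optimal flow $f$, define the *relative entropy*

$$H_f(x)=\sum_i c_i\Big(x_i-|f_i|-|f_i|\ln\frac{x_i}{|f_i|}\Big),$$

where the bracket means $x_i$ if $f_i=0$. Each bracket is non-negative and tends to infinity with $x_i$. It tends to zero if and only if $x_i\to|f_i|$.

**Lemma.** *For every optimal flow $f$, along any positive solution of (1),*

$$\text{(a)}\quad \frac{d}{dt}H_f\le-\frac G2,\qquad\qquad\text{(b)}\quad \|q-f\|_x\le\big\|x-|f|\big\|_x .$$

*Proof.* By (6), $\langle|f|,|q|\rangle_x\ge\langle f,q\rangle_x=\|q\|_x^2$. Therefore

$$\begin{aligned}
\frac{d}{dt}H_f&=\big\langle x-|f|,\ |q|-x\big\rangle_x\\
&\le c^T|q|-c^Tx-\|q\|_x^2+\mathrm{opt}\\
&=(c^T|q|-\mathrm{opt})-G\ \le\ -G/2 .
\end{aligned}$$

Again by (6),

$$\big\|x-|f|\big\|_x^2-\|q-f\|_x^2=\big(c^Tx-2\,\mathrm{opt}+\|f\|_x^2\big)-\big(\|f\|_x^2-\|q\|_x^2\big)=G\ge0.\qquad\square$$

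**Existence.** The right side of (1) is locally Lipschitz on $\{x>0\}$. So there is a unique maximal positive solution, on an interval $[0,T)$. It satisfies

$$x(t)=e^{-t}x(0)+\int_0^te^{s-t}|q(s)|\,ds. \tag{7}$$

By (a), $\int_0^TG\,dt<\infty$. Suppose that $T<\infty$. Since $c^T|q|\le\mathrm{opt}+G/2$, inequality (5) shows that $q$ is integrable on $[0,T)$. By (7), $x(t)$ then has a positive limit as $t\to T$. This contradicts maximality, so $T=\infty$.

**Convergence.** By (a), $H_f$ stays bounded for any fixed optimal $f$. Hence $c^Tx(t)\le M$ for some constant $M$. Cauchy–Schwarz gives, for all $u$ and at all times,

$$c^T|u|=\langle x,|u|\rangle_x\le\sqrt M\,\|u\|_x. \tag{8}$$

As $G$ is integrable, there are times $t_k\to\infty$ with $G(t_k)\to0$. Then $c^T|q(t_k)|\to\mathrm{opt}$. By (5) we may pass to a subsequence along which $q(t_k)$ tends to an optimal flow. From now on, $f$ denotes this flow.

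Since $\|x-|q|\|_x\to0$ along $t_k$, inequality (8) gives $x_i(t_k)\to|f_i|$ whenever $c_i>0$. Thus $H_f(x(t_k))\to0$. But $H_f$ is non-increasing by (a), so $H_f(x(t))\to0$ as $t\to\infty$. That is,

$$x_i(t)\to|f_i|\quad\text{whenever } c_i>0.$$

It follows that $\|x-|f|\|_x^2=\sum_ic_i(x_i-|f_i|)^2/x_i\to0$; a term with $f_i=0$ is just $c_ix_i$. By (b) and (8), $c^T|q-f|\to0$. Since $q-f$ lies in $\ker A$, where $c^T|\cdot|$ is a norm, $q(t)\to f$ in every coordinate. Finally, (7) gives $x(t)\to|f|$. $\blacksquare$

**Remark.** The same proof covers two variants.

- For $\dot x_i=d_i(|q_i|-x_i)$ with constants $d_i>0$, studied in [13], divide the $i$-th term of $H_f$ by $d_i$ and use the rate $d_i$ in (7).
- For the two-norm multi-commodity dynamics of [7], let $f_i$ and $q_i$ be vectors, and read $|f_i|$ as the Euclidean norm and $f_iq_i$ as the dot product. This gives convergence to an optimum without the assumption in [7] that there are finitely many equilibria.

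## 3. Proof of Theorem 2

A *basic solution* of $Ag=r$ is a solution, of any signs, supported on linearly independent columns. A *circuit* is a nonzero vector in $\ker A$ with minimal support. Let $A_i$ be the $i$-th column of $A$ and $\mathbf e_i$ the $i$-th unit vector. We use two standard facts.

**(C) Cramer's rule.** The nonzero entries of a basic solution of $Ag=b$ have absolute value in $[1/(\gamma D),\,U]$. A basic solution of $Ag=A_i$ has $\|g\|_\infty\le D$. Consequently a circuit $z$ with $z_i\neq0$ has $\|z\|_\infty\le D|z_i|$, because $\mathbf e_i-z/z_i$ is a basic solution of $Ag=A_i$.

**(M) Minkowski's decomposition.** Every solution $v$ of $Av=r$ is a convex combination of basic solutions plus a sum of circuits, *without cancellation*. This means that in each coordinate $i$, every nonzero term has the sign of $v_i$. After deleting the columns with $v_i=0$ and negating those with $v_i<0$, this is the decomposition of $\{v\ge0:Av=r\}$ into vertices and extreme rays [14, §8.9].

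### Step 1: a single iteration

Let $x$ be strongly dominating. The decomposition (M) of a least-energy solution contains no circuit, since dropping one would lower the energy. By (C), therefore, $\|q\|_\infty\le U$. Likewise, the least-energy solution $w$ of $Aw=A_i$ has $\|w\|_\infty\le D$.

LP duality gives

$$\max\{s:Af=sb,\ 0\le f\le x\}=\min\{x^Tz:(z,y)\in Q\}.$$

Since $A$ has rank $n$, the polyhedron $Q$ contains no line. So the minimum is attained at a vertex, where $x^Tz\ge y^TAx\ge\alpha(x)$. Hence some flow $f$ satisfies $0\le f\le x/\alpha(x)$.

Both $q$ and $w$ are orthogonal to $\ker A$, so

$$c_iq_i/x_i=\langle \mathbf e_i,q\rangle_x=\langle w,q\rangle_x=\langle w,f\rangle_x .$$

The last term has absolute value at most $D\|c\|_1/\alpha(x)$. Thus $|q_i|/x_i\le1/(4\bar h\alpha(x))$.

Now write (2) as

$$x_i^{k+1}=(1-h_k)(1+u_i^k)\,x_i^k,\qquad u_i^k=\frac{h_k}{1-h_k}\cdot\frac{q_i(x^k)}{x_i^k}.$$

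If $x^k$ is strongly dominating, then $|u_i^k|\le h_k/(4a_k)$, and (3) gives

$$|u_i^k|\le\tfrac12,\qquad (u_i^k)^2\le\rho h_k/2. \tag{9}$$

So $x^{k+1}>0$. Since $y^TAq=y^Tb=1$ on $Q$, we also have $\alpha_{k+1}=(1-h_k)\alpha_k+h_k>0$. By induction, all iterates are strongly dominating and all their entries are at most $\Psi$.

### Step 2: every non-optimal vertex uses a small coordinate

Fix $k\ge1$ and put

$$x=x^k,\qquad \tau=-\sum_{j<k}\ln(1-h_j)\ \ge\ \sum_{j<k}h_j,\qquad \xi=\frac{\Psi^2}{\mu}e^{-\kappa\tau},\qquad S=\{i:x_i\le\xi\}.$$

**Claim.** *Every non-optimal vertex and every non-negative circuit has a nonzero entry in $S$.*

Let $s_i=\sum_{j<k}u_i^j$. For $|u|\le\frac12$ we have $u-u^2\le\ln(1+u)\le u$. With (9), this gives

$$s_i-\tau-\rho\tau/2\ \le\ \ln(x_i/x_i^0)\ \le\ s_i-\tau. \tag{10}$$

Each $q(x^j)$ is orthogonal to $\ker A$ with respect to $\langle\cdot,\cdot\rangle_{x^j}$. Hence

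$$\sum_ic_iz_is_i=0\quad\text{for all }z\in\ker A. \tag{11}$$

If $z$ is a non-negative circuit, (11) shows that $s_i\le0$ for some $i$ in its support. For this $i$, (10) gives $x_i\le\Psi e^{-\tau}\le\xi$.

Next let $g$ be a non-optimal vertex and $f^*$ an optimal vertex. Apply (11) to $g-f^*$, and then use the left half of (10):

$$\sum_ic_ig_is_i=\sum_ic_if_i^*s_i\le \mathrm{opt}\,\ln\frac\Psi\mu+\Big(\mathrm{opt}+\frac\Phi2\Big)\tau\le c^Tg\,\Big(\ln\frac\Psi\mu+(1-\kappa)\tau\Big).$$

The last step uses $\mathrm{opt}+\Phi/2=(1-\kappa)(\mathrm{opt}+\Phi)\le(1-\kappa)c^Tg$. So some $i$ in the support of $g$ has $s_i\le\ln(\Psi/\mu)+(1-\kappa)\tau$. The right half of (10) then gives $x_i\le\xi$. This proves the claim.

### Step 3: rounding

Put $\theta=e^{-\tau}$ and $v=x-\theta x^0$. By (2), $Av=(1-\theta)b$. Since $0<\theta x_i^0\le\theta\Psi\le\xi$, we have $|v_i|\le\xi$ on $S$ and $v_i>0$ off $S$.

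Apply (M) to $v/(1-\theta)$. This gives

$$x=\theta x^0+\sum_g\lambda_g\,g+\sum_z z,\qquad \lambda_g>0,\qquad \theta+\sum_g\lambda_g=1, \tag{12}$$

where the $g$ are basic flows, the $z$ are circuits, and the two sums add up to $v$ without cancellation.

Any of these $g$ or $z$ that vanishes on $S$ is non-negative. By the claim, then, every $z$ and every $g\notin X_\star$ has a nonzero entry in $S$. Let $\beta$ be the total weight of the $g\notin X_\star$. From (C) and the absence of cancellation,

$$\frac{\beta}{\gamma D}+\frac1D\sum_z\|z\|_\infty\le\sum_{i\in S}|v_i|\le m\xi .$$

In (12), drop the circuits, and replace $x^0$ and every $g\notin X_\star$ by $f^*$. The result is a convex combination of optimal points, so it lies in $X_\star$. Its distance from $x$ is at most

$$\theta\Psi+2U\beta+\sum_z\|z\|_\infty\le\big(1+2mD^2\|b\|_1+mD\big)\xi\le4mD^2\|b\|_1\,\xi .$$

This proves (4). $\blacksquare$

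## 4. Recovering the constants of [1]

Theorem 4.2 of [1] runs (2) in two phases, each with a constant step $h$. The first phase has $t$ steps:

- If $\alpha_0<\frac12$, then $h\le\rho(\alpha_0\bar h)^2$ and $t=1/h$, rounded to an integer.
- If $\alpha_0>1/\bar h$, then $h\in(0,1)$, $h\le\rho$ and $t=\lfloor\log_{1/(1-h)}[\bar h(\alpha_0-1)/(1-\bar h)]\rfloor$.
- Otherwise $t=0$.

The second phase has $h\le\rho\bar h^2/2$. For $\varepsilon\in(0,1)$, the theorem asserts that $x^{t+k}$ is strongly dominating and $\operatorname{dist}_\infty(x^{t+k},X_\star)<\varepsilon/(D\gamma)$ whenever

$$k\ge\frac{4C_1}{h\Phi}\ln L,\qquad L=\frac{C_2\Psi^{(0)}}{\varepsilon\min\{1,\mu\}}.$$

Here $C_1=U\|c\|_1$, $C_2=64m^2nD^5\gamma^2\|A\|_\infty\|b\|_1$, and $\Psi^{(0)}=\max\{mDU,\|x^0\|_\infty\}\ge\Psi$.

**These steps satisfy (3).** A vertex $g$ with basis $B$ has $g_B=A_B^{-1}Af^*$. By (C),

$$c^Tg\le\|c\|_1D\|f^*\|_1\le\mathrm{opt}/(4\bar h).$$

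Hence $\rho\le1/(4\bar h)$.

Suppose that $\alpha_j\ge\delta$ and $h\le2\rho(\delta\bar h)^2$ for some $\delta\in(0,\frac12]$. Then $h\le\delta\bar h\le\frac18$, so $a_j\ge\delta\bar h/2$ and (3) holds. Moreover, $\alpha_{j+1}\ge\delta$.

Taking $\delta=\alpha_0$ covers the first phase when $\alpha_0<\frac12$. That phase ends with $1-\alpha_t\le e^{-ht}\le e^{-7/8}<\frac12$.

When $\alpha_0>1/\bar h$, the choice of $t$ gives, for $j<t$,

$$a_j\ge\bar h(1-h)^{j+1}(\alpha_0-1)\ge1-\bar h\ge\tfrac34 .$$

So (3) holds here too.

In every case $\alpha_t\ge\frac12$. Taking $\delta=\frac12$ therefore covers the second phase.

**The number of steps suffices.** By (C), $\mathrm{opt}+\Phi\le C_1$, so $\kappa hk\ge2\ln L$. Now (4) gives

$$\operatorname{dist}_\infty(x^{t+k},X_\star)\le\frac{4mD^2\|b\|_1\Psi^2}{\mu L^2}\le\frac{4mD^2\|b\|_1\,\varepsilon^2}{C_2^2}<\frac{\varepsilon}{D\gamma}.$$

This is Theorem 4.2 of [1]. If $x^0>0$ is feasible, then $\alpha_0=1$, $t=0$, and all iterates are feasible by (2). This gives Theorem 1.4 of [1].
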